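\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\X}{\mathcal X}
\newcommand{\PX}{\mathcal P(\mathcal X)}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\OT}{\mathrm{OT}_\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\g}{\mathbf g}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
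\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Unconditional Convergence of the Sinkhorn-JKO Scheme\\ to Wasserstein Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sinkhorn-JKO scheme is the minimizing movement scheme built on the Sinkhorn divergence. It has two parameters, a time step $\tau$ and an entropic regularization $\eps$. Without debiasing, the entropic JKO scheme is consistent only when $\eps=o(\tau)$. We prove that debiasing removes this restriction: on a compact convex domain, for every lower semicontinuous, geodesically semiconvex energy and every initial datum of finite energy, the scheme converges to the Wasserstein gradient flow as $\eps$ and $\tau$ tend to zero in any manner. For regular solutions of aggregation-diffusion equations the error is $O(\tau+\sqrt\eps)$, and this order is optimal. We also show that the Sinkhorn potential flow of Hardion and Lavenant converges to the Wasserstein flow as $\eps\to0$, for every continuous semiconvex potential. The proofs rest on an identity obtained by reflecting the Schr\"odinger bridge at its midpoint. It implies that the Sinkhorn divergence dominates the squared Wasserstein distance between Gaussian convolutions of its arguments.
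\end{abstract}

\section{Introduction}

Many dissipative equations for a probability density are gradient flows for the quadratic Wasserstein distance $W_2$. This structure comes with a variational time discretization, and in computations the transport cost in it is often regularized by an entropy. We study how large the regularization may be, compared with the time step, if the limit equation is to remain the same.

\paragraph{The JKO scheme and its entropic version}
Let $\X\subset\R^d$ and let $E$ be an energy on the set $\PX$ of probability measures. The scheme of Jordan, Kinderlehrer and Otto \cite{JKO} is
\begin{equation}\tag{JKO}\label{eq:JKO}
\mu_k\in\argmin_{\mu\in\PX}\ E(\mu)+\frac1{2\tau}W_2^2(\mu,\mu_{k-1}).
\end{equation}
For geodesically semiconvex energies it converges to the gradient flow of $E$ as $\tau\to0$ \cite{AGS}. In order to use Sinkhorn's algorithm, Peyr\'e \cite{Peyre} replaced $W_2^2$ by an entropic cost. Up to the choice of the reference measure, this cost is
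\[
\OT(\mu,\nu)\coloneqq\min_{\pi}\ \int|x-y|^2\dd\pi+\eps\,\KL(\pi|\mu\otimes\nu),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Carlier, Duval, Peyr\'e and Schmitzer \cite{CDPS} proved convergence of the entropic scheme when $\eps|\log\eps|=O(\tau^2)$. Baradat, Hraivoronska and Santambrogio \cite{BHS} showed that $\eps=o(\tau)$ is enough, and that an additional diffusion appears if $\eps/\tau$ has a positive limit. Baradat and Cherf \cite{BC} obtained an error bound of order $\sqrt\tau+\sqrt{\eps/\tau}$. Small time steps therefore require even smaller values of $\eps$, for which Sinkhorn's algorithm is slow.

\paragraph{The Sinkhorn-JKO scheme}
The restriction comes from the fact that $\OT(\cdot,\nu)$ is not minimal at $\nu$. The Sinkhorn divergence \cite{GPC,Feydy},
\[
S_\eps(\mu,\nu)\coloneqq\OT(\mu,\nu)-\tfrac12\OT(\mu,\mu)-\tfrac12\OT(\nu,\nu),
\]
does not have this defect. Hardion and Lavenant \cite{HL} accordingly introduced the scheme
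\begin{equation}\tag{SJKO}\label{eq:SJKO}
\mu_0=\bar\mu_0,\qquad \mu_k\in\argmin_{\mu\in\PX}\ E(\mu)+\frac1{2\tau}S_\eps(\mu,\mu_{k-1}).
\end{equation}
For fixed $\eps$ and $E(\mu)=\int V\dd\mu$ they identified its formal limit as $\tau\to0$, the \emph{Sinkhorn potential flow}, and proved that it is well posed. This flow differs markedly from the Wasserstein one: mass crosses potential barriers, and in their simulations clusters of size $\sqrt\eps$ collapse. They left open whether the Wasserstein flow is recovered as $\eps\to0$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
We prove that \eqref{eq:SJKO} converges to the Wasserstein gradient flow of every geodesically semiconvex energy as $(\eps,\tau)\to(0,0)$, with no relation between $\eps$ and $\tau$ (Theorem~\ref{thm:main}). We determine the worst-case order of the error for regular solutions (Theorem~\ref{thm:rate}), and we obtain the limit $\eps\to0$ of the Sinkhorn potential flow (Theorem~\ref{thm:flow}).
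\end{minipage}}
\end{center}

\paragraph{Contributions and outline}
One step of the scheme has a cost of order $\tau^2$, which may be arbitrarily small compared with $\eps$. Bounding $|S_\eps-W_2^2|$ by a function of $\eps$ is therefore not enough. We use two comparisons which have no additive error. With $\gamma$ the Gaussian law $\mathcal N(0,\frac\eps2\id)$, they read
\begin{equation}\label{eq:intro}
W_2^2(\mu*\gamma,\nu*\gamma)\le S_\eps(\mu,\nu),\qquad
S_\eps\big(\mu,(\id+\xi)_\sharp\mu\big)\le\int|\xi|^2\dd\mu+C_d\,\eps\,\mathrm{Lip}(\xi)^2,
\end{equation}
the second one for $\mathrm{Lip}(\xi)\le1/2$. Neither requires any regularity of the measures.

Section~\ref{sec:prelim} recalls the objects involved and Section~\ref{sec:results} states the results. In Section~\ref{sec:structure} we prove \eqref{eq:intro} in a refined form, where the gap in the first inequality controls the difference between the gradient of $S_\eps$ and an actual displacement of mass. In Section~\ref{sec:proof} we show that this gap vanishes along the scheme, by using later iterates to build competitors, and deduce the main theorem. The error estimate is proved in Section~\ref{sec:rate}, and Section~\ref{sec:flow} deals with the Sinkhorn potential flow.

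\subsection{Related work}

The closest works are \cite{HL} and \cite{CDPS,BHS,BC}. In \cite{HL} the convergence of \eqref{eq:SJKO} is proved for potential energies on a finite space, at fixed $\eps$. The other three concern the scheme without debiasing. For sufficiently regular densities one has $S_\eps-W_2^2=O(\eps^2)$ \cite{CT,CRLVP}, an error which is again negligible in \eqref{eq:SJKO} only if $\eps=o(\tau)$.

The Riemannian structure induced by $S_\eps$ was constructed in \cite{RGSD}, and its discretization at fixed $\eps$ is studied in \cite{LLS}. The limit $\eps\to0$ of its metric tensor is computed formally in \cite{RGSD} and established for finitely supported measures in \cite{MX}.

The classical lower bound for $S_\eps$ is a kernel norm \cite{Feydy}. The one in \eqref{eq:intro} is the Gaussian-smoothed Wasserstein distance, see \cite{GG}. Its proof combines Talagrand's inequality \cite{Talagrand} with the Markov property of Schr\"odinger bridges \cite{Leonard}, used as in reflection positivity arguments. Midpoint decompositions also serve to prove the non-negativity of debiased costs in \cite{AET}. Our upper bound relies on a semiconvexity estimate for $\mu\mapsto\OT(\mu,\mu)$; a related estimate for particle systems appears in \cite{GNT}. Section~\ref{sec:rate} follows the relative energy method \cite{Dafermos}, and Section~\ref{sec:flow} is a quantitative argument in the spirit of \cite{SS}.

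\subsection{Notations and setting}

We write $\pair\mu\phi=\int\phi\dd\mu$. The letter $C_d$ denotes constants depending only on the dimension, and $\mathcal C^3_b$ is the space of functions with bounded continuous derivatives up to order three. We set
\begin{equation}\label{eq:tilde}
\gamma\coloneqq\mathcal N(0,\tfrac\eps2\id),\qquad\tilde\mu\coloneqq\mu*\gamma,\qquad\text{so that}\quad W_2^2(\mu,\tilde\mu)\le d\eps/2 .
\end{equation}
Standard results on entropy and on curves of measures are stated in Appendices~\ref{app:entropy} and~\ref{app:curves}.

\begin{assumption}[in force in all sections]
The set $\X\subset\R^d$ is compact and convex, with non-empty interior and diameter $\ell$. The energy $E:\PX\to(-\infty,+\infty]$ is weakly lower semicontinuous, and $E(\bar\mu_0)<+\infty$. We write $\mathcal E\coloneqq E(\bar\mu_0)-\min E$.
\end{assumption}

Since $\PX$ is compact and $S_\eps$ is continuous, \eqref{eq:SJKO} has solutions. Unless stated otherwise, $(\mu_k)_k$ is any of them, and $\mu^{\eps,\tau}_t\coloneqq\mu_{\lceil t/\tau\rceil}$. Taking $\mu_{k-1}$ as a competitor shows that $E(\mu_k)$ is non-increasing and that
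\begin{equation}\label{eq:basic}
\sum_{k\ge1}\frac{S_k}{\tau}\le2\mathcal E,\qquad\text{where } S_k\coloneqq S_\eps(\mu_k,\mu_{k-1}).
\end{equation}

\section{Preliminaries on the two geometries}\label{sec:prelim}

\paragraph{Schr\"odinger potentials}
We refer to \cite{Feydy,RGSD} for the following facts. For compactly supported probability measures $\mu,\nu$ on $\R^d$ there are smooth functions $f_{\mu,\nu},f_{\nu,\mu}$ such that the kernel
\[
k_{\mu,\nu}(x,y)\coloneqq\exp\Big(\frac{f_{\mu,\nu}(x)+f_{\nu,\mu}(y)-|x-y|^2}{\eps}\Big)
\]
satisfies $\int k_{\mu,\nu}(x,\cdot)\dd\nu=\int k_{\mu,\nu}(\cdot,y)\dd\mu=1$ for all $x,y$. The optimal plan is $\pi_{\mu,\nu}=k_{\mu,\nu}\,\mu\otimes\nu$, and
\begin{equation}\label{eq:potentials}
\OT(\mu,\nu)=\pair\mu{f_{\mu,\nu}}+\pair\nu{f_{\nu,\mu}},\qquad
\tfrac12\nabla f_{\mu,\nu}(x)=\int(x-y)\,k_{\mu,\nu}(x,y)\dd\nu(y).
\end{equation}
When $\nu=\mu$ the two potentials are taken equal, and we write $f_\mu,k_\mu,\pi_\mu$. The function $S_\eps(\cdot,\nu)$ is convex for the linear structure on measures, with first variation $f_{\mu,\nu}-f_\mu$ at $\mu$. We put
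\[
u_{\mu,\nu}\coloneqq\tfrac12\nabla(f_{\mu,\nu}-f_\mu).
\]

\paragraph{Wasserstein gradient flows}
Let $\lambda\in\R$. The energy $E$ is \emph{$\lambda$-geodesically convex} if any $\mu,\sigma$ of finite energy admit a $W_2$-optimal coupling $(X,Y)$ such that
\begin{equation}\label{eq:convex}
E\big(\mathrm{law}(X+s(Y-X))\big)\le(1-s)E(\mu)+sE(\sigma)-\tfrac\lambda2s(1-s)W_2^2(\mu,\sigma),\qquad s\in[0,1].
\end{equation}
Its \emph{gradient flow} from $\bar\mu_0$ is the locally absolutely continuous curve $(\rho_t)_{t\ge0}$ with $\rho_0=\bar\mu_0$ such that, for every $\sigma$ of finite energy and a.e.\ $t$,
\begin{equation}\label{eq:EVI}
\frac12\frac{\mathrm d}{\mathrm dt}W_2^2(\rho_t,\sigma)+\frac\lambda2W_2^2(\rho_t,\sigma)+E(\rho_t)\le E(\sigma).
\end{equation}
There is at most one such curve \cite[Theorem 11.1.4]{AGS}. Its existence is classical, and also follows from Section~\ref{sec:proof}.

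\paragraph{The Sinkhorn potential flow}
This paragraph is needed only for Theorem~\ref{thm:flow}. Let $\HH_c$ and $\HH_\mu$ be the reproducing kernel Hilbert spaces on $\X$ with kernels $e^{-|x-y|^2/\eps}$ and $k_\mu$. Multiplication by $e^{-f_\mu/\eps}$ is an isometry from $\HH_\mu$ onto $\HH_c$. Let $H_\mu:\HH_\mu^*\to\HH_\mu$ be the Riesz map and $K_\mu\phi\coloneqq H_\mu[\phi\mu]$. The operator $K_\mu$ is self-adjoint on $\HH_\mu$ and fixes the constants, and $\id-K_\mu^2$ is positive and boundedly invertible on their orthogonal complement. The metric tensor of \cite{RGSD} is
\[
\g_\mu(\sigma,\sigma')\coloneqq\frac\eps2\big\langle H_\mu\sigma,(\id-K_\mu^2)^{-1}H_\mu\sigma'\big\rangle_{\HH_\mu}
\quad\text{on}\quad\HH_\mu^{*,0}\coloneqq\{\sigma\in\HH^*_\mu:\pair\sigma1=0\}.
\]
For $V\in\mathcal C(\X)$ there is a unique Sinkhorn potential flow $(\mu_t)_{t\geq0}$ starting from $\bar\mu_0$ \cite[Definition 4.1 and Theorem 4.2]{HL}. We use the following properties from \cite{HL}. The curve $b_t\coloneqq e^{-f_{\mu_t}/\eps}$ is locally absolutely continuous in $\HH_c$. For a.e.\ $t$ there is $\dot\mu_t\in\HH_{\mu_t}^{*,0}$ with $\frac{\mathrm d}{\mathrm ds}\pair{\mu_s}\phi|_{s=t}=\pair{\dot\mu_t}\phi$ for all $\phi\in\HH_{\mu_t}$, and
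\begin{equation}\label{eq:VI}
\g_{\mu_t}(\nu-\mu_t,\dot\mu_t)+\pair{\nu-\mu_t}V\ge0\qquad\text{for all }\nu\in\PX .
\end{equation}
Finally, for every $T>0$,
\begin{equation}\label{eq:dissipation}
\int_0^T\g_{\mu_t}(\dot\mu_t,\dot\mu_t)\dd t=\pair{\mu_0-\mu_T}V\le\osc V\coloneqq\max_\X V-\min_\X V.
\end{equation}

\section{Main results on the Sinkhorn-JKO scheme}\label{sec:results}

\begin{theorem}[Unconditional convergence]\label{thm:main}
Assume that $E$ is $\lambda$-geodesically convex for some $\lambda\in\R$, and let $(\rho_t)_{t\geq0}$ be its Wasserstein gradient flow from $\bar\mu_0$. Then, for every $T>0$,
\[
\lim_{(\eps,\tau)\to(0,0)}\ \sup_{t\in[0,T]}W_2(\mu_t^{\eps,\tau},\rho_t)=0
\qquad\text{and}\qquad
\lim_{(\eps,\tau)\to(0,0)}E(\mu^{\eps,\tau}_T)=E(\rho_T).
\]
\end{theorem}

The energy need not be differentiable and the measures need not have densities. The theorem covers the Fokker-Planck and porous medium equations, transport and aggregation equations with non-smooth semiconvex potentials \cite[Section 9.3]{AGS}, and crowd motion under a density constraint \cite{MRS}.

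For the error estimate we consider
\begin{equation}\label{eq:energy}
E(\mu)=\int V\dd\mu+\frac12\iint G(x,y)\dd\mu(x)\dd\mu(y)+\beta\int_\X U(\mu(x))\dd x .
\end{equation}
Here $V$ and $G$ are of class $\mathcal C^3$, $G$ is symmetric, $\beta\ge0$, and $U(s)=s^p/(p-1)$ for some $p>1$, or $U(s)=s\log s$, in which case we set $p=1$. If $\beta>0$, measures without a density have infinite energy. If $\beta=0$, all terms containing $U$ are omitted. We write
\[
\mathcal U(\mu|\rho)\coloneqq\int_\X\big[U(\mu)-U(\rho)-U'(\rho)(\mu-\rho)\big]\dd x\ \ge0,
\]
which is $\KL(\mu|\rho)$ when $p=1$.

\begin{definition}[Regular solution]\label{def:regular}
A curve $(\rho_t)_{t\in[0,T]}$ is a \emph{regular solution} for \eqref{eq:energy} if there is $\phi\in\mathcal C^3_b([0,T]\times\R^d)$ such that the flow $(\Phi_{s,t})_{s\le t}$ of $-\nabla\phi$ maps $\X$ into itself, $\rho_t=(\Phi_{0,t})_\sharp\bar\mu_0$, and
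\[
\phi_t=V+\int G(\cdot,y)\dd\rho_t(y)+\beta U'(\rho_t)\qquad\text{on }\X .
\]
\end{definition}

Smooth positive solutions of the no-flux problem on a smooth domain are regular. If $\beta=0$, $G=0$ and $V\in\mathcal C^3_b(\R^d)$, and if the flow of $-\nabla V$ maps $\X$ into itself, then every $\bar\mu_0\in\PX$ gives a regular solution, with $\phi=V$.

\begin{theorem}[Error estimate]\label{thm:rate}\leavevmode
\begin{enumerate}
\item Let $(\rho_t)_{t\in[0,T]}$ be a regular solution. There are $C,\tau_0>0$, depending only on $d$, $T$, $p$, $\|G\|_{\mathcal C^3(\X\times\X)}$ and $\|\phi\|_{\mathcal C^3_b}$, such that for all $\eps>0$, $\tau\le\tau_0$ and $k\tau\le T$,
\[
W_2^2(\mu_k,\rho_{k\tau})+\beta\,\mathcal U(\mu_k|\rho_{k\tau})\le C(\tau^2+\eps).
\]
\item Let $\X=[-1,1]$ and $E(\mu)=\frac12\int x^2\dd\mu$. For all $\eps\le1$ and $\tau\le1/2$ there are an initial datum and a solution of \eqref{eq:SJKO} such that
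\[
\max_{k\tau\le1}W_2(\mu_k,\rho_{k\tau})\ge\frac{\tau+\sqrt\eps}{8e}.
\]
\end{enumerate}
\end{theorem}

In the setting of (b) the constant in (a) does not depend on the initial datum, so the worst-case error is exactly of order $\tau+\sqrt\eps$. For the Fokker-Planck equation, (a) and Pinsker's inequality also give an error $O(\tau+\sqrt\eps)$ in $L^1$.

The next theorem answers, for semiconvex potentials, the question on the limit $\eps\to0$ raised in the conclusion of \cite{HL}.

\begin{theorem}[Limit of the Sinkhorn potential flow]\label{thm:flow}
Let $V\in\mathcal C(\X)$ be such that $V-\frac\lambda2|\cdot|^2$ is convex for some $\lambda\in\R$. Let $(\mu^\eps_t)_t$ be its Sinkhorn potential flow and $(\rho_t)_t$ the Wasserstein gradient flow of $\mu\mapsto\pair\mu V$, both starting from $\bar\mu_0$. For every $T>0$,
\[
\sup_{\bar\mu_0\in\PX}\ \sup_{t\in[0,T]}W_2(\mu^\eps_t,\rho_t)\xrightarrow[\eps\to0]{}0 .
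\]
If $V\in\mathcal C_b^3(\R^d)$ and the flow of $-\nabla V$ maps $\X$ into itself, this quantity is $O(\sqrt\eps)$.
\end{theorem}

Without any convexity, the scheme still satisfies the weak form of the gradient flow equation up to an error $O(\tau+\sqrt\eps)$.

\begin{proposition}[Consistency for arbitrary energies]\label{prop:consistency}
Let $\phi\in\mathcal C^\infty_c(\R^d)$ be such that the flow $(\Psi_s)_{s\in\R}$ of $\nabla\phi$ preserves $\X$. Assume that $\delta E_k\coloneqq\frac{\mathrm d}{\mathrm ds}E((\Psi_s)_\sharp\mu_k)|_{s=0}$ exists for $1\le k\le N$. Then
\[
\Big|\pair{\mu_N-\bar\mu_0}\phi+\tau\sum_{k=1}^N\delta E_k\Big|\le C_d\|D^2\phi\|_\infty\big(\eps+\tau\mathcal E+\sqrt{\eps N\tau\mathcal E}\big).
\]
\end{proposition}

\section{The structure of the Sinkhorn divergence}\label{sec:structure}

In this section $\mu$ and $\nu$ are compactly supported probability measures on $\R^d$. We start with a tail bound which is uniform in the measure.

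\begin{lemma}\label{lem:tails}
There holds $\int e^{|x-x'|^2/(2\eps)}\dd\pi_\mu(x,x')\le2^{d/2}$.
\end{lemma}

\begin{proof}
Let $a=e^{f_\mu/\eps}\mu$, with Fourier transform $\hat a$. For $s>0$,
\[
I(s)\coloneqq\iint e^{-|x-x'|^2/s}\dd a(x)\dd a(x')=\Big(\frac s{4\pi}\Big)^{d/2}\int e^{-s|\omega|^2/4}|\hat a(\omega)|^2\dd\omega .
\]
The integral in the statement is $I(2\eps)$, and $I(2\eps)\le2^{d/2}I(\eps)=2^{d/2}$.
\end{proof}

\subsection{Reflection of the Schr\"odinger bridge}

Let $\theta(x)\coloneqq(4/(\pi\eps))^{d/4}e^{-2|x|^2/\eps}$. For fixed $x,y$, the parallelogram identity gives
\begin{equation}\label{eq:factor}
\theta(m-x)\,\theta(m-y)\dd m=e^{-|x-y|^2/\eps}\dd\gamma(z)\qquad\text{under the substitution }z=2m-x-y .
\end{equation}
Take $(X,Y)$ with law $\pi_{\mu,\nu}$ and an independent $Z_0$ with law $\gamma$. The variable $M\coloneqq(X+Y+Z_0)/2$ is the midpoint of the Schr\"odinger bridge from $\mu$ to $\nu$. Let $X'$ be a conditionally independent copy of $X$ given $M$, and define
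\[
\zeta\coloneqq2M-X-X',\qquad Q_{\mu,\nu}\coloneqq\mathrm{law}(X,X',\zeta).
\]
Thus the second half of the bridge has been replaced by a reflected copy of the first half.

\begin{theorem}[Reflection identity]\label{thm:reflection}
There holds
\[
S_\eps(\mu,\nu)=\frac\eps2\,\KL(Q_{\mu,\nu}|\pi_\mu\otimes\gamma)+\frac\eps2\,\KL(Q_{\nu,\mu}|\pi_\nu\otimes\gamma).
\]
\end{theorem}

\begin{proof}
Set $\alpha_1=e^{f_{\mu,\nu}/\eps}\mu$, $\alpha_2=e^{f_{\nu,\mu}/\eps}\nu$ and $A_i=\theta*\alpha_i$. By \eqref{eq:factor}, the law of $(X,Y,M)$ is $\theta(m-x)\theta(m-y)\dd\alpha_1(x)\dd\alpha_2(y)\dd m$. Hence the law of $(X,X',M)$ is
\[
\frac{A_2(m)}{A_1(m)}\,\theta(m-x)\theta(m-x')\dd\alpha_1(x)\dd\alpha_1(x')\dd m .
\]
Using \eqref{eq:factor} again, with $m=(x+x'+z)/2$,
\[
\frac{\mathrm dQ_{\mu,\nu}}{\mathrm d(\pi_\mu\otimes\gamma)}(x,x',z)=\frac{A_2(m)}{A_1(m)}\exp\Big(\frac{(f_{\mu,\nu}-f_\mu)(x)+(f_{\mu,\nu}-f_\mu)(x')}\eps\Big).
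\]
The supports are compact, so $\log(A_2/A_1)$ grows at most linearly and is integrable for the law of $M$. Therefore
\[
\eps\,\KL(Q_{\mu,\nu}|\pi_\mu\otimes\gamma)=2\pair\mu{f_{\mu,\nu}-f_\mu}+\eps\,\EE\log\frac{A_2(M)}{A_1(M)} .
\]
Exchanging $\mu$ and $\nu$ exchanges $A_1$ and $A_2$ and leaves the law of $M$ unchanged. The logarithms cancel when the two identities are added, and \eqref{eq:potentials} gives the result.
\end{proof}

We deduce the first inequality in \eqref{eq:intro}, together with a description of the gap.

\begin{theorem}[Lower bound and decomposition of the gradient]\label{thm:lower}
Write $S=S_\eps(\mu,\nu)$. There are random vectors $X,Z,D$, a field $r\in L^1(\mu;\R^d)$ and a number $\Theta\ge0$ with the following properties.
\begin{enumerate}
\item $(X,Z)$ has law $\mu\otimes\gamma$, the vector $X+Z-D$ has law $\tilde\nu$, and
\[
W_2^2(\tilde\mu,\tilde\nu)\le\EE|D|^2\le\EE|D|^2+\Theta\le2S-W_2^2(\tilde\mu,\tilde\nu).
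\]
In particular $W_2^2(\tilde\mu,\tilde\nu)\le S_\eps(\mu,\nu)$.
\item $u_{\mu,\nu}(X)=\EE[D|X]+r(X)$ and $\|r\|_{L^1(\mu)}\le C_d\sqrt\Theta$.
\item For every $\phi\in\mathcal C_c^\infty(\R^d)$,
\[
\big|\pair{\tilde\mu-\tilde\nu}\phi-\EE[\nabla\phi(X)\cdot D]\big|+\Big|\int r\cdot\nabla\phi\dd\mu\Big|\le C_d\|D^2\phi\|_\infty\big(S+\sqrt{\eps S}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\kappa$ be the law of $(X,X')$, a symmetric coupling of $\mu$ with itself, and let $\Theta\coloneqq\eps\,\KL(\kappa|\pi_\mu)$. By the chain rule for the entropy,
\[
\eps\,\KL(Q_{\mu,\nu}|\pi_\mu\otimes\gamma)=\Theta+\eps\,\EE\,\KL\big(\mathrm{law}(\zeta|X,X')\,\big|\,\gamma\big).
\]
Conditionally on $(X,X')$, couple $\zeta$ optimally with a variable $Z$ of law $\gamma$. This can be done measurably \cite[Corollary 5.22]{Villani}. The conditional law of $Z$ is always $\gamma$, so $Z$ is independent of $X$. With $D\coloneqq Z-\zeta$, Talagrand's inequality \eqref{eq:talagrand} gives
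\[
\EE|D|^2+\Theta\le\eps\,\KL(Q_{\mu,\nu}|\pi_\mu\otimes\gamma).
\]
Now $X+Z-D=2M-X'$ has the same law as $2M-X=Y+Z_0$, namely $\tilde\nu$. Since $X+Z$ has law $\tilde\mu$, we get $W_2^2(\tilde\mu,\tilde\nu)\le\EE|D|^2$. The same argument with $\mu$ and $\nu$ exchanged gives $W_2^2(\tilde\mu,\tilde\nu)\le\eps\,\KL(Q_{\nu,\mu}|\pi_\nu\otimes\gamma)$. We conclude by Theorem~\ref{thm:reflection}.

(b) Since $Y+Z_0=X'+\zeta$ and $\EE[Z_0|X]=\EE[Z|X]=0$, formula \eqref{eq:potentials} yields
\[
\tfrac12\nabla f_{\mu,\nu}(X)=\EE[X-Y|X]=\EE[X-X'|X]+\EE[D|X].
\]
The decomposition thus holds with $r(X)\coloneqq\EE[X-X'|X]-\frac12\nabla f_\mu(X)$. For every bounded Borel field $\xi$,
\begin{equation}\label{eq:r}
\int r\cdot\xi\dd\mu=\int\xi(x)\cdot(x-x')\dd(\kappa-\pi_\mu)=\frac12\int(\xi(x)-\xi(x'))\cdot(x-x')\dd(\kappa-\pi_\mu),
\end{equation}
because $\kappa$ and $\pi_\mu$ are symmetric. By Lemma~\ref{lem:tails} and the weighted Pinsker inequalities \eqref{eq:pinsker2} and \eqref{eq:pinsker1}, with weights $|x-x'|/\sqrt{2\eps}$ and $|x-x'|^2/(4\eps)$ respectively,
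\begin{equation}\label{eq:kappa}
\int|x-x'|\dd|\kappa-\pi_\mu|\le C_d\sqrt\Theta,\qquad\int|x-x'|^2\dd|\kappa-\pi_\mu|\le C_d\big(\Theta+\sqrt{\eps\Theta}\big).
\end{equation}
The first estimate and \eqref{eq:r} give the bound on $\|r\|_{L^1(\mu)}$.

(c) We have $\pair{\tilde\mu-\tilde\nu}\phi=\EE[\phi(X+Z)-\phi(X+Z-D)]$. This differs from $\EE[\nabla\phi(X)\cdot D]$ by at most $\|D^2\phi\|_\infty\EE[|D|(|Z|+|D|)]$. The term containing $r$ is estimated by \eqref{eq:r} and the second bound in \eqref{eq:kappa}. It remains to use $\EE|D|^2+\Theta\le2S$ and $\EE|Z|^2=d\eps/2$.
\end{proof}

\begin{remark}[The role of the convolution]
Equality holds in $W_2^2(\tilde\mu,\tilde\nu)\le S_\eps(\mu,\nu)$ when $\nu$ is a translate of $\mu$. Without the convolution the inequality fails with any constant: in dimension one, $S_\eps(\delta_0,\frac12(\delta_a+\delta_{-a}))=\frac\eps2\log\cosh(2a^2/\eps)\le a^4/\eps$, while the squared Wasserstein distance is $a^2$.
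\end{remark}

\subsection{The cost of a displacement}

Let $(X,\xi)$ be a bounded random vector in $\R^d\times\R^d$, with law $\Lambda$. In this subsection $X_t\coloneqq X+t\xi$, its law is $\nu_t$, and $F(t)\coloneqq\OT(\nu_t,\nu_t)$. We use primes for the second factor of $\Lambda\otimes\Lambda$, and set $z_t\coloneqq X_t-X_t'$ and $\hat\xi\coloneqq\xi-\xi'$.

Let $\Pi_t\coloneqq k_{\nu_t}(X_t,X_t')\,\Lambda\otimes\Lambda$, with expectation $\EE_t$. It is a symmetric coupling of $\Lambda$ with itself, under which $(X_t,X_t')$ has law $\pi_{\nu_t}$. Moreover $F(t)=\EE_t|z_t|^2+\eps\,\KL(\Pi_t|\Lambda\otimes\Lambda)$.

\begin{lemma}\label{lem:F}
For $t\in[0,1]$ and $h\to0$,
\[
F(t+h)\ge F(t)+2h\,\EE_t[z_t\cdot\hat\xi]-\frac{2h^2}\eps\EE_t[(z_t\cdot\hat\xi)^2]+O(|h|^3),
\]
where the remainder depends only on $\eps$ and on bounds for $|X|$ and $|\xi|$.
\end{lemma}

\begin{proof}
Both marginals of $\Pi_{t+h}$ are $\Lambda$, so $\eps\,\EE_{t+h}\log k_{\nu_t}(X_t,X'_t)=F(t)-\EE_{t+h}|z_t|^2$. With $A\coloneqq|z_{t+h}|^2-|z_t|^2=2h\,z_t\cdot\hat\xi+h^2|\hat\xi|^2$, the Gibbs inequality \eqref{eq:gibbs} then gives
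\[
F(t+h)-F(t)=\EE_{t+h}A+\eps\,\KL(\Pi_{t+h}|\Pi_t)\ge-\eps\log\EE_te^{-A/\eps}=\EE_tA-\frac{\Var_{\Pi_t}(A)}{2\eps}+O(|h|^3).
\]
We drop the term $h^2\EE_t|\hat\xi|^2$ and bound the variance by the second moment.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
Assume that $\xi=\xi_0(X)+\eta$, where $\xi_0$ is $L$-Lipschitz on the support of $\nu_0$ and $L\le1/2$. Then for every $R\ge0$,
\[
S_\eps(\nu_0,\nu_1)\le\EE|\xi|^2+C_d\big(\eps L^2+R\,\EE|\eta|^2+e^{-R/4}\|\eta\|^2_\infty\big).
\]
\end{proposition}

\begin{proof}
We use the law of $(X_0,X_1')$ under $\Pi_{1/2}$ as a competitor for $\OT(\nu_0,\nu_1)$. Relative entropy decreases under push-forward, $X_0-X_1'=z_{1/2}-(\xi+\xi')/2$, and $\EE_{1/2}[z_{1/2}\cdot(\xi+\xi')]=0$ by symmetry. Hence
\[
\OT(\nu_0,\nu_1)\le F(1/2)+\EE|\xi|^2 .
\]
Let $P\coloneqq\sup_{t\in[0,1]}\EE_t[|z_t|^2|\hat\xi|^2]$. By Lemma~\ref{lem:F}, the continuous function $F(t)+2Pt^2/\eps$ has a non-negative lower symmetric second derivative at every point of $(0,1)$. It is therefore convex, so that $F(1/2)\le\frac12F(0)+\frac12F(1)+P/(2\eps)$. We obtain
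\[
S_\eps(\nu_0,\nu_1)\le\EE|\xi|^2+\frac P{2\eps}.
\]
From $|\hat\xi|\le L(|z_t|+|\hat\xi|)+|\eta|+|\eta'|$ we get $|\hat\xi|\le2(L|z_t|+|\eta|+|\eta'|)$, and thus
\[
\EE_t[|z_t|^2|\hat\xi|^2]\le12L^2\,\EE_t|z_t|^4+24\,\EE_t[|z_t|^2|\eta|^2].
\]
By Lemma~\ref{lem:tails}, $\EE_t|z_t|^4\le C_d\eps^2$. For $y\ge0$ we have $y\le R+4e^{-R/4}e^{y/2}$. Applying this to $y=|z_t|^2/\eps$ and using Lemma~\ref{lem:tails} again,
\[
\EE_t[|z_t|^2|\eta|^2]\le\eps\big(R\,\EE|\eta|^2+C_de^{-R/4}\|\eta\|_\infty^2\big).\qedhere
\]
\end{proof}

\begin{lemma}[First variation]\label{lem:first}
Let $\mu=\nu_0$. For every $\nu$, as $s\to0$,
\[
S_\eps(\nu_s,\nu)\le S_\eps(\mu,\nu)+2s\,\EE[u_{\mu,\nu}(X)\cdot\xi]+O(s^2),
\]
where the remainder depends only on $\eps$ and on bounds for $|X|$ and $|\xi|$.
\end{lemma}

\begin{proof}
Use the law of $(X_s,y)$ under $k_{\mu,\nu}(X,y)\,\Lambda\otimes\nu$ as a competitor. By \eqref{eq:potentials},
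\[
\OT(\nu_s,\nu)\le\OT(\mu,\nu)+s\,\EE[\nabla f_{\mu,\nu}(X)\cdot\xi]+s^2\EE|\xi|^2 .
\]
By symmetry, $\EE_0[z_0\cdot\hat\xi]=2\EE_0[z_0\cdot\xi]=\EE[\nabla f_\mu(X)\cdot\xi]$. So Lemma~\ref{lem:F} gives $\frac12F(s)\ge\frac12F(0)+s\,\EE[\nabla f_\mu(X)\cdot\xi]+O(s^2)$. Subtract the two inequalities.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:consistency}}]
Apply Lemma~\ref{lem:first} with $X$ of law $\mu_k$, $\nu=\mu_{k-1}$ and $\xi=(\Psi_s(X)-X)/s$, for both signs of $s$. The minimality of $\mu_k$ gives $\tau\,\delta E_k=-\int u_{\mu_k,\mu_{k-1}}\cdot\nabla\phi\dd\mu_k$. By Theorem~\ref{thm:lower}(b) and (c),
\[
\big|\pair{\tilde\mu_k-\tilde\mu_{k-1}}\phi+\tau\,\delta E_k\big|\le C_d\|D^2\phi\|_\infty\big(S_k+\sqrt{\eps S_k}\big).
\]
We sum over $k$. By \eqref{eq:basic} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:sumerr}
\sum_{k=1}^N\big(S_k+\sqrt{\eps S_k}\big)\le2\tau\mathcal E+\sqrt{2\eps N\tau\mathcal E}.
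\end{equation}
The convolutions at the two ends are removed by the Taylor estimate
\begin{equation}\label{eq:taylor}
|\pair{\tilde\mu-\mu}\psi|\le\tfrac{d\eps}4\|D^2\psi\|_\infty,
\end{equation}
which holds for every $\psi\in\mathcal C^2(\R^d)$ with bounded Hessian.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $T>0$, a sequence $(\eps_n,\tau_n)\to(0,0)$ and corresponding solutions of \eqref{eq:SJKO}. We mostly omit the index $n$. We write $E_k=E(\mu_k)$, $N=\lceil T/\tau\rceil$, $I_k=((k-1)\tau,k\tau]$ and $\mu^n_t=\mu_t^{\eps_n,\tau_n}$, with $\mu_t^n=\bar\mu_0$ for $t\le0$.

We first extract a limit curve. Next we show that the discrete action $\sum_kS_k/\tau$ converges to the Wasserstein action of this curve, which makes the fields $r$ of Theorem~\ref{thm:lower} negligible. Then we pass to the limit in the optimality conditions.

\subsection{Compactness}

Let $\mathsf s^n(t)\coloneqq W_2(\tilde\mu_k,\tilde\mu_{k-1})/\tau$ for $t\in I_k$, $k\ge1$, and $\mathsf s^n(t)\coloneqq0$ for $t\le0$. By Theorem~\ref{thm:lower}(a) and \eqref{eq:basic}, $\|\mathsf s^n\|_{L^2(\R)}^2\le2\mathcal E$. By \eqref{eq:tilde},
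\[
W_2(\mu^n_s,\mu^n_t)\le\int_s^{t+\tau}\mathsf s^n+\sqrt{2d\eps}\qquad\text{for }s\le t .
\]
By the Arzel\`a-Ascoli argument, along a subsequence $\mu^n$ converges locally uniformly on $\R$ to a curve $\rho$, and $\mathsf s^n$ converges weakly in $L^2(\R)$. The curve $\rho$ is absolutely continuous and equal to $\bar\mu_0$ for $t\le0$. Its metric derivative $|\rho'|$ is bounded by the weak limit of $\mathsf s^n$. Hence
\begin{equation}\label{eq:liminf}
\int_\R|\rho'|^2\le2\mathcal E,\qquad\mathcal A\coloneqq\int_0^T|\rho'|^2\le\liminf_n\sum_{k=1}^N\frac{W_2^2(\tilde\mu_k,\tilde\mu_{k-1})}\tau .
\end{equation}
This subsequence does not depend on $T$, and we work along it from now on.

\subsection{Convergence of the action}

For a plan $\Gamma=\mathrm{law}(X,Y)$, let $\Var(\Gamma)\coloneqq\EE|Y-\EE[Y|X]|^2$. This quantity measures how much $\Gamma$ splits mass. We need to know that, along $\rho$, it beats a logarithm at some small scales.

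\begin{lemma}\label{lem:split}
There are numbers $c_i\ge0$ with $\liminf_{i\to\infty}i\,c_i=0$ and the following property. If $h=2^{-i}$ and $(\Gamma_t)_{t\in[0,T]}$ is a measurable family of optimal plans from $\rho_t$ to $\rho_{t+h}$, then $\int_0^T\Var(\Gamma_t)\dd t\le c_ih^2$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be any optimal coupling of $\rho_t$ and $\rho_{t+h}$. Let $X_-$ have law $\rho_{t-h}$, be optimally coupled with $X$, and be conditionally independent of $Y$ given $X$. Then
\begin{align*}
\EE|Y-\EE[Y|X]|^2&\le\EE|Y-2X+X_-|^2=2\EE|Y-X|^2+2\EE|X-X_-|^2-\EE|Y-X_-|^2\\
&\le2W_2^2(\rho_t,\rho_{t+h})+2W_2^2(\rho_{t-h},\rho_t)-W_2^2(\rho_{t-h},\rho_{t+h}).
\end{align*}
In particular the last expression is non-negative for every $t\in\R$. Its integral over $\R$ is $4h^2(a(h)-a(2h))$, where
\[
a(h)\coloneqq h^{-2}\int_\R W_2^2(\rho_t,\rho_{t+h})\dd t\le\int_\R|\rho'|^2\le2\mathcal E.
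\]
We take $c_i\coloneqq4(a(2^{-i})-a(2^{1-i}))$. These numbers are non-negative and their sum telescopes, so it is finite. Therefore $\liminf_i i\,c_i=0$.
\end{proof}

\begin{proposition}\label{prop:action}
There holds $\mathcal S\coloneqq\limsup_n\sum_{k=1}^NS_k/\tau\le\mathcal A$.
\end{proposition}

\begin{proof}
Fix $i\ge1$ and set $h=2^{-i}$, $R=12i$ and $j=\lceil h/\tau\rceil$. For each $k\geq1$ choose an optimal coupling $(X,Y)$ of $\mu_{k-1}$ and $\mu_{k-1+j}$ which satisfies \eqref{eq:convex}. Call $\Gamma^n_t$ its law for $t\in I_k$.

\medskip\noindent\emph{The competitor.}
Let $\omega:\R\times\X\to\R^d$ be $L$-Lipschitz with $|\omega|\le\ell$, and take $n$ so large that $j\ge2L$. At step $k$ we compare $\mu_k$ with the law of $X+(Y-X)/j$, which belongs to $\PX$ because $\X$ is convex. We bound its energy by \eqref{eq:convex}, and its cost by Proposition~\ref{prop:upper} with $\xi_0=\omega(k\tau,\cdot)/j$. This gives
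\begin{equation}\label{eq:competitor}
\frac{S_k}{2\tau}\le E_{k-1}-E_k+\frac{E_{k-1+j}-E_{k-1}}j+\frac{\tau B_k}{2(j\tau)^2},
\end{equation}
where
\[
B_k\coloneqq(1+|\lambda|j\tau)\,\EE|Y-X|^2+C_d\big(\eps L^2+R\,\EE|Y-X-\omega(k\tau,X)|^2+e^{-R/4}\ell^2\big).
\]
When we sum over $1\le k\le N$, the energies almost cancel. Indeed they add up to
\begin{equation}\label{eq:cancel}
E_0-E_N+\frac1j\sum_{l=0}^{j-1}(E_{N+l}-E_l)\le E_0-E_j=E(\bar\mu_0)-E(\mu^n_h),
\end{equation}
since $(E_k)_k$ is non-increasing.

\medskip\noindent\emph{Limit $n\to\infty$.}
Take a further subsequence, independent of $\omega$, which realizes the upper limit $\mathcal S$ and along which $\mathrm dt\otimes\Gamma^n_t$ converges weakly on $[0,T]\times\X^2$. The limit has the form $\mathrm dt\otimes\Gamma_t$, where $\Gamma_t$ couples $\rho_t$ and $\rho_{t+h}$. Its total transport cost is $\int_0^TW_2^2(\rho_t,\rho_{t+h})\dd t$, so $\Gamma_t$ is optimal for a.e.\ $t$. This cost is at most $h^2\int_0^{T+h}|\rho'|^2$. From \eqref{eq:competitor}, \eqref{eq:cancel} and the lower semicontinuity of $E$,
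\begin{align*}
\mathcal S\le{}&2\big(E(\bar\mu_0)-E(\rho_h)\big)+(1+|\lambda|h)\int_0^{T+h}|\rho'|^2\\
&+\frac{C_dR}{h^2}\int_0^T\!\!\int|y-x-\omega(t,x)|^2\dd\Gamma_t\dd t+\frac{C_dT\ell^2e^{-R/4}}{h^2}.
\end{align*}

\medskip\noindent\emph{Limit $h\to0$.}
The conditional mean of $y-x$ given $(t,x)$ is bounded by $\ell$. It can therefore be approximated in $L^2(\mathrm dt\otimes\rho_t)$ by admissible fields $\omega$, and we may replace the double integral by $\int_0^T\Var(\Gamma_t)\dd t$. By Lemma~\ref{lem:split}, the second line is then at most $C_d(i\,c_i+T\ell^2\,4^ie^{-3i})$. We let $i\to\infty$ along a sequence such that $i\,c_i\to0$. Since $\liminf_{h\to0}E(\rho_h)\ge E(\bar\mu_0)$, we obtain $\mathcal S\le\mathcal A$.
\end{proof}

Let $X_k,D_k,r_k,\Theta_k$ be given by Theorem~\ref{thm:lower} for the pair $(\mu,\nu)=(\mu_k,\mu_{k-1})$. Part (a) of that theorem, \eqref{eq:liminf} and Proposition~\ref{prop:action} imply that $\sum_{k\le N}\EE|D_k|^2/\tau\to\mathcal A$ and $\sum_{k\le N}\Theta_k/\tau\to0$. With part (b), we conclude that
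\begin{equation}\label{eq:gap}
\sum_{k=1}^N\frac{\EE|D_k|^2}\tau\to\mathcal A,\qquad
\sum_{k=1}^N\|r_k\|_{L^1(\mu_k)}\le C_d\Big(N\tau\sum_{k=1}^N\frac{\Theta_k}\tau\Big)^{1/2}\to0 .
\end{equation}

\subsection{Identification of the limit}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $\sigma$ of finite energy.

\medskip\noindent\emph{The discrete inequality.}
Let $(X_k,Y_k)$ be an optimal coupling of $\mu_k$ and $\sigma$ which satisfies \eqref{eq:convex}. We take $Y_k$ conditionally independent of $D_k$ given $X_k$. Compare $\mu_k$ with the law of $X_k+s(Y_k-X_k)$ in \eqref{eq:SJKO}, use Lemma~\ref{lem:first}, and let $s\downarrow0$. This yields
\[
\frac1\tau\EE\big[u_{\mu_k,\mu_{k-1}}(X_k)\cdot(X_k-Y_k)\big]+\frac\lambda2W_2^2(\mu_k,\sigma)+E_k\le E(\sigma).
\]
By Theorem~\ref{thm:lower}(b) and conditional independence,
\begin{equation}\label{eq:dEVI}
\EE\Big[\frac{D_k}\tau\cdot(X_k-Y_k)\Big]+\frac\lambda2W_2^2(\mu_k,\sigma)+E_k\le E(\sigma)+\frac\ell\tau\|r_k\|_{L^1(\mu_k)} .
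\end{equation}

\medskip\noindent\emph{The limit velocity.}
Let $\Sigma^n_t$ be the law of $(X_k,Y_k,D_k/\tau)$ for $t\in I_k$, in the variables $(x,y,v)$. By \eqref{eq:gap}, the measures $\mathrm dt\otimes\Sigma^n_t$ on $[0,T]\times\X^2\times\R^d$ have bounded second moments. Let $\mathrm dt\otimes\Sigma_t$ be any of their weak limit points. Integrals of continuous functions with linear growth in $v$ pass to the limit. Moreover $\int_0^T\!\int|v|^2\dd\Sigma_t\dd t\le\mathcal A$, and for a.e.\ $t$ the $(x,y)$-marginal of $\Sigma_t$ is an optimal plan from $\rho_t$ to $\sigma$.

Theorem~\ref{thm:lower}(c) and \eqref{eq:sumerr} show that, for $\phi\in\mathcal C^\infty_c(\R^d)$ and $0\le t_0<t_1\le T$,
\[
\pair{\rho_{t_1}-\rho_{t_0}}\phi=\int_{t_0}^{t_1}\!\!\int\nabla\phi(x)\cdot v\dd\Sigma_t\dd t .
\]
Thus $\partial_t\rho+\Div(\rho w)=0$, where $w_t(x)$ is the conditional mean of $v$ given $x$ under $\Sigma_t$. By Theorem~\ref{thm:AGS}(a) and Jensen's inequality,
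\[
\mathcal A\le\int_0^T\|w_t\|^2_{L^2(\rho_t)}\dd t\le\int_0^T\!\!\int|v|^2\dd\Sigma_t\dd t\le\mathcal A .
\]
All these inequalities are equalities. Hence, for a.e.\ $t$, we have $\|w_t\|_{L^2(\rho_t)}=|\rho'|(t)$, and $v=w_t(x)$ holds $\Sigma_t$-almost everywhere. Theorem~\ref{thm:AGS}(b) now gives
\[
\int v\cdot(x-y)\dd\Sigma_t=\frac12\frac{\mathrm d}{\mathrm dt}W_2^2(\rho_t,\sigma)\qquad\text{for a.e. }t,
\]
whichever limit point was chosen.

\medskip\noindent\emph{Conclusion.}
We integrate \eqref{eq:dEVI} over $[t_0,t_1]$ and use \eqref{eq:gap}:
\begin{equation}\label{eq:iEVI}
\frac{W_2^2(\rho_{t_1},\sigma)-W_2^2(\rho_{t_0},\sigma)}2+\frac\lambda2\int_{t_0}^{t_1}\!W_2^2(\rho_t,\sigma)\dd t+\limsup_n\int_{t_0}^{t_1}\!E(\mu^n_t)\dd t\le(t_1-t_0)E(\sigma).
\end{equation}
Fatou's lemma and differentiation give \eqref{eq:EVI}. As $T$ is arbitrary, $\rho$ is the gradient flow.

Finally take $t_1=T$ and $\sigma=\rho_T$ in \eqref{eq:iEVI}, which is allowed since $E(\rho_T)\le E(\bar\mu_0)$. Use $E(\mu^n_t)\ge E(\mu^n_T)$ and $W_2^2(\rho_{t},\rho_T)\le(T-t)\int_{t}^T|\rho'|^2$ for $t\le T$, divide by $T-t_0$, and let $t_0\uparrow T$. We get $\limsup_nE(\mu^n_T)\le E(\rho_T)$. By lower semicontinuity, $E(\mu^n_T)\to E(\rho_T)$.

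Every sequence $(\eps_n,\tau_n)\to(0,0)$ therefore has a subsequence along which both conclusions hold. Since the gradient flow is unique, the theorem follows.
\end{proof}

\section{Error estimate in the case of regular solutions}\label{sec:rate}

\subsection{The upper bound}

Here the competitor is obtained by moving $\mu_{k-1}$ along the exact flow. Only the two inequalities \eqref{eq:intro} are needed.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}(a)}]
Constants depend only on the quantities listed in the statement, and $\tau$ is small in terms of these. We abbreviate $\rho_k=\rho_{k\tau}$ and $\phi_k=\phi_{k\tau}$. By Definition~\ref{def:regular}, the relative energy is
\[
\mathcal R_k(\mu)\coloneqq E(\mu)-E(\rho_k)-\pair{\mu-\rho_k}{\phi_k}=\beta\,\mathcal U(\mu|\rho_k)+\frac12\iint G\dd(\mu-\rho_k)^{\otimes2}.
\]
Integrating along the segments of an optimal plan shows that, for $K\in\mathcal C^2(\X\times\X)$,
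\begin{equation}\label{eq:kernel}
\Big|\iint K\dd(\mu-\rho)^{\otimes2}\Big|\le\|\nabla_x\nabla_yK\|_\infty W_2^2(\mu,\rho).
\end{equation}
We set
\[
e_k\coloneqq W_2(\tilde\mu_k,\rho_k),\qquad h_k\coloneqq\beta\,\mathcal U(\mu_k|\rho_k),\qquad R_k\coloneqq\mathcal R_k(\mu_k)-\pair{\tilde\mu_k-\mu_k}{\phi_k}.
\]
By \eqref{eq:kernel}, \eqref{eq:tilde} and \eqref{eq:taylor}, there is a constant $C_0$ such that $|R_k-h_k|\le C_0(e_k^2+\eps)$.

\medskip\noindent\emph{Transport of the relative energy.}
Fix $k\ge1$ with $k\tau\le T$, and let $\Psi\coloneqq\Phi_{(k-1)\tau,k\tau}$. Then $\Psi_\sharp\rho_{k-1}=\rho_k$ and $\|\Psi-\id\|_{\mathcal C^1}\le C\tau$. The integrand of $\mathcal U$ is non-negative and $p$-homogeneous. Pushing both arguments forward by $\Psi$ therefore multiplies it, after a change of variables, by $(\det D\Psi)^{1-p}\le1+C\tau$. For the interaction term we apply \eqref{eq:kernel} to $K(x,y)=G(\Psi(x),\Psi(y))-G(x,y)$. We find
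\begin{equation}\label{eq:transport}
\mathcal R_k(\Psi_\sharp\mu_{k-1})\le\mathcal R_{k-1}(\mu_{k-1})+C\tau(h_{k-1}+e_{k-1}^2+\eps).
\end{equation}

\medskip\noindent\emph{One step of the scheme.}
Let $q(x)\coloneqq\min_{y\in\R^d}\{\phi_k(y)+|x-y|^2/(2\tau)\}$, with minimizer $J(x)=x-\tau\nabla\phi_k(J(x))$. When $\tau\|D^2\phi_k\|_\infty\le1/2$,
\begin{equation}\label{eq:prox}
\frac{|y-J(x)|^2}{4\tau}\le\phi_k(y)+\frac{|x-y|^2}{2\tau}-q(x)\le\frac{|y-J(x)|^2}\tau\qquad\text{for all }x,y\in\R^d.
\end{equation}
Both $J$ and $\Psi$ equal $\id-\tau\nabla\phi_k+O(\tau^2)$, so $\|J-\Psi\|_\infty\le C\tau^2$. Also $D^2q=A(\id+\tau A)^{-1}$ with $A=D^2\phi_k\circ J$, so $\|D^2(q-\phi_{k-1})\|_\infty\le C\tau$.

Compare $\mu_k$ with $\Psi_\sharp\mu_{k-1}$. By Proposition~\ref{prop:upper} with $\eta=0$, and the upper bound in \eqref{eq:prox},
\[
\mathcal R_k(\mu_k)+\pair{\mu_k}{\phi_k}+\frac{S_k}{2\tau}\le\mathcal R_k(\Psi_\sharp\mu_{k-1})+\pair{\mu_{k-1}}q+C\tau(\eps+\tau^2).
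\]
Next integrate the lower bound in \eqref{eq:prox} against an optimal plan from $\tilde\mu_{k-1}$ to $\tilde\mu_k$, and use $W_2^2(\tilde\mu_k,\tilde\mu_{k-1})\le S_k$. With $\Delta_k\coloneqq W_2(\tilde\mu_k,\Psi_\sharp\tilde\mu_{k-1})$,
\[
\pair{\tilde\mu_k}{\phi_k}+\frac{S_k}{2\tau}\ge\pair{\tilde\mu_{k-1}}q+\frac{\Delta_k^2}{8\tau}-C\tau^3 .
\]
We subtract the two inequalities. By \eqref{eq:taylor}, $|\pair{\tilde\mu_{k-1}-\mu_{k-1}}{q-\phi_{k-1}}|\le C\tau\eps$. Together with \eqref{eq:transport}, this gives
\begin{equation}\label{eq:onestep}
R_k+\frac{\Delta_k^2}{8\tau}\le R_{k-1}+C\tau\big(h_{k-1}+e_{k-1}^2+\eps+\tau^2\big).
\end{equation}

\medskip\noindent\emph{Iteration.}
The triangle inequality gives $e_k\le\Delta_k+(1+C\tau)e_{k-1}$. Let $C_1\coloneqq C_0+1$ and assume $16C_1\tau\le1$. By convexity of the square,
\[
C_1e_k^2\le\frac{\Delta_k^2}{8\tau}+C_1\frac{(1+C\tau)^2}{1-8C_1\tau}\,e_{k-1}^2 .
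\]
Set $y_k\coloneqq R_k+C_1e_k^2+C_0\eps$, so that $y_k\ge h_k+e_k^2$. The last inequality and \eqref{eq:onestep} give $y_k\le(1+C\tau)y_{k-1}+C\tau(\eps+\tau^2)$. Since $y_0\le C\eps$, we conclude that $y_k\le C(\eps+\tau^2)$ for $k\tau\le T$.
\end{proof}

\subsection{Example: the collapse of two Dirac masses}

The lower bound comes from an explicit instance of the collapse observed numerically in \cite{HL}. Let $\X=[-1,1]$, $E(\mu)=\frac12\int x^2\dd\mu$ and $\sigma_a\coloneqq\frac12(\delta_a+\delta_{-a})$.

\begin{proposition}\label{prop:collapse}
For every $a\in[0,1]$, the function $E+S_\eps(\cdot,\sigma_a)/(2\tau)$ has a minimizer $\sigma_s$ with $s^2\le(a^2-\eps\tau/2)_+$.
\end{proposition}

\begin{proof}
By symmetry, $f_{\sigma_s,\sigma_a}(x)=x^2-\eps\log\cosh(2ax/\eps)$ up to a constant. So, up to a constant, the first variation of $2\tau E+S_\eps(\cdot,\sigma_a)$ at $\sigma_s$ is $\chi_s(x^2)$, where
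\[
\chi_s(y)\coloneqq\tau y-\eps\log\cosh(2a\sqrt y/\eps)+\eps\log\cosh(2s\sqrt y/\eps).
\]
The product formula for $\cosh$ gives
\[
\partial_y^2\log\cosh(b\sqrt y)=-\sum_{l\ge1}\Big(\frac{b^2}{\pi^2(l-1/2)^2+b^2y}\Big)^2,
\]
which is non-increasing in $b\ge0$. Hence $\chi_s$ is convex on $[0,\infty)$ when $0\le s\le a$. The objective is convex as well, so $\sigma_s$ is a minimizer as soon as $\chi_s$ is minimal at $s^2$. For $s>0$,
\[
\chi_s'(s^2)=\tau-\frac{a\tanh(2as/\eps)-s\tanh(2s^2/\eps)}s .
\]
This expression equals $\tau$ at $s=a$, and tends to $\chi_0'(0)=\tau-2a^2/\eps$ as $s\to0$. If $a^2\le\eps\tau/2$ we take $s=0$. Otherwise it vanishes at some $s\in(0,a)$. Since $\partial_x(x\tanh(bx))\le2bx$ for $b,x\geq0$, this $s$ satisfies $\tau\le2(a^2-s^2)/\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}(b)}]
The gradient flow is the push-forward by $x\mapsto e^{-t}x$. Choose $k$ with $k\tau\in[1/2,1]$. Starting from $\sigma_a$ with $a=\sqrt\eps/2$, Proposition~\ref{prop:collapse} provides a solution with $\mu_k=\delta_0$. Its error is at least $\sqrt\eps/(2e)$.

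Now start from $\delta_1$. If $\mu$ has mean $m$, then $E(\mu)\ge m^2/2$, and $S_\eps(\mu,\delta_y)\ge|m-y|^2$ by Theorem~\ref{thm:lower}(a). Both are equalities for $\mu=\delta_m$. So the Dirac masses at the points $(1+\tau)^{-l}$, $l\geq0$, solve the scheme. The error at step $k$ is
\[
(1+\tau)^{-k}-e^{-k\tau}\ge e^{-1}k\big(\tau-\log(1+\tau)\big)\ge\frac{k\tau^2}{3e}\ge\frac\tau{6e}.
\]
The larger of the two errors is at least $(\tau+\sqrt\eps)/(8e)$.
\end{proof}

\section{Limit \texorpdfstring{$\eps\to0$}{epsilon to 0} of the Sinkhorn potential flow}\label{sec:flow}

\subsection{Two estimates on the metric tensor}

We need the infinitesimal counterparts of \eqref{eq:intro}.

\begin{lemma}\label{lem:tensor}
Let $\mu\in\PX$.
\begin{enumerate}
\item For $\phi\in\mathcal C^\infty_c(\R^d)$, the function $\tilde\phi\coloneqq\phi*\gamma$ belongs to $\HH_\mu$, with $\|\tilde\phi\|_{\HH_\mu}\le\|\phi\|_\infty$. For all $\sigma\in\HH_\mu^{*,0}$,
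\[
\pair\sigma{\tilde\phi}^2\le\g_\mu(\sigma,\sigma)\int|\nabla\phi|^2\dd\tilde\mu .
\]
\item If $\xi$ is $L$-Lipschitz and $\sigma=-\Div(\mu\xi)$, then $\g_\mu(\sigma,\sigma)\le\|\xi\|^2_{L^2(\mu)}+C_d\eps L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\vartheta_x\coloneqq e^{f_\mu(x)/\eps}\theta(\cdot-x)$. By \eqref{eq:factor}, $k_\mu(x,y)=\pair{\vartheta_x}{\vartheta_y}_{L^2(\R^d)}$. So for every $\psi\in L^2(\R^d)$, the function $y\mapsto\pair\psi{\vartheta_y}_{L^2}$ belongs to $\HH_\mu$ and has norm at most $\|\psi\|_{L^2}$. Choose $\psi(m)\coloneqq\int\phi(2m-x)\vartheta_x(m)\dd\mu(x)$. With $Z$ of law $\gamma$, formula \eqref{eq:factor} gives
\[
\pair\psi{\vartheta_y}_{L^2}=\tilde\phi(y),\qquad\|\psi\|_{L^2}^2=\int\EE[\phi(x+Z)\phi(y+Z)]\dd\pi_\mu(x,y).
\]
This proves the first claim. Since $\|K_\mu\tilde\phi\|^2_{\HH_\mu}=\int\tilde\phi(x)\tilde\phi(y)\dd\pi_\mu$, we also get
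\begin{align*}
\pair{\tilde\phi}{(\id-K_\mu^2)\tilde\phi}_{\HH_\mu}&\le\int\mathrm{Cov}\big(\phi(x+Z),\phi(y+Z)\big)\dd\pi_\mu\\
&\le\int\Var\big(\phi(x+Z)\big)\dd\mu(x)\le\frac\eps2\int|\nabla\phi|^2\dd\tilde\mu,
\end{align*}
by the Gaussian Poincar\'e inequality. The Cauchy-Schwarz inequality bounds $\pair\sigma{\tilde\phi}^2=\pair{H_\mu\sigma}{\tilde\phi}_{\HH_\mu}^2$ by $\frac2\eps\g_\mu(\sigma,\sigma)\pair{\tilde\phi}{(\id-K_\mu^2)\tilde\phi}_{\HH_\mu}$, and the second claim follows.

(b) By \cite[Theorem 3.4]{RGSD}, for horizontal perturbations one has
\[
\g_\mu(\sigma,\sigma)=\lim_{s\to0}s^{-2}S_\eps\big(\mu,(\id+s\xi)_\sharp\mu\big).
\]
We apply this result in a closed ball containing $\X$ in its interior. This does not change $\g_\mu(\sigma,\sigma)$, because $H_\mu$ and $K_\mu$ commute with restriction to $\X$. The bound follows from Proposition~\ref{prop:upper} with $\eta=0$.
\end{proof}

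\subsection{Comparison with a transport equation and proof of Theorem~\ref{thm:flow}}

Let $(\mu_t)_t$ be the Sinkhorn potential flow of $V$, and write $g_t\coloneqq\g_{\mu_t}(\dot\mu_t,\dot\mu_t)$.

\begin{lemma}\label{lem:velocity}
There is a field $w$ such that $\partial_t\tilde\mu_t+\Div(\tilde\mu_tw_t)=0$ on $(0,T)\times\R^d$ and $\int_0^T\|w_t\|^2_{L^2(\tilde\mu_t)}\dd t\le\int_0^Tg_t\dd t$.
\end{lemma}

\begin{proof}
The measure $a_t\coloneqq b_t^{-1}\mu_t$ has Riesz representative $b_t$ in $\HH_c$. For $\phi\in\mathcal C_c^\infty(\R^d)$,
\[
\pair{\tilde\mu_t-\tilde\mu_s}\phi=\pair{a_t-a_s}{b_t\tilde\phi}+\pair{\tilde\phi a_s}{b_t-b_s}.
\]
Here $\|b_t\tilde\phi\|_{\HH_c}\le\|\phi\|_\infty$ by Lemma~\ref{lem:tensor}(a), and $\|\tilde\phi a_s\|_{\HH_c^*}^2=\int\tilde\phi(x)\tilde\phi(y)\dd\pi_{\mu_s}\le\|\phi\|^2_\infty$. The right-hand side is thus bounded by $2\|\phi\|_\infty\|b_t-b_s\|_{\HH_c}$. Hence $t\mapsto\pair{\tilde\mu_t}\phi$ is absolutely continuous, with derivative $\pair{\dot\mu_t}{\tilde\phi}$.

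Let $\psi(t,x)$ be a finite sum of products of test functions of $t$ and of $x$. By Lemma~\ref{lem:tensor}(a),
\[
\Big|\int_0^T\pair{\tilde\mu_t}{\partial_t\psi}\dd t\Big|\le\Big(\int_0^Tg_t\dd t\Big)^{1/2}\|\nabla\psi\|_{L^2(\mathrm dt\otimes\tilde\mu_t)} .
\]
Such sums are dense among test functions, and the Riesz theorem provides $w$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $\phi:\R^d\to\R$ have an $L$-Lipschitz gradient, with $\phi+\frac K2|\cdot|^2$ convex for some $K\ge0$. Let $\Phi_t$ be the flow of $-\nabla\phi$. Assume that there are $\eta\in[0,1/4]$ and continuous maps $\Psi_s:\X\to\X$ such that, uniformly on $\X$ as $s\downarrow0$,
\[
\Psi_s=\id-s\nabla\phi+O(s^2),\qquad V\circ\Psi_s\le V-s(1-\eta)|\nabla\phi|^2+O(s^2).
\]
Then $W_2(\mu_t,(\Phi_t)_\sharp\bar\mu_0)\le e^{KT}(\sqrt{T\mathcal I}+\sqrt{2d\eps})$ for all $t\le T$, where
\[
\mathcal I\coloneqq4\eta\osc V+4\|\phi*\gamma-V\|_{\mathcal C(\X)}+T\big\||\nabla\phi|^2*\gamma-|\nabla\phi|^2\big\|_{\mathcal C(\X)}+C_dTL^2\eps .
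\]
\end{proposition}

\begin{proof}
Fix a time $t$ at which \eqref{eq:VI} holds, and let $\sigma_s\coloneqq((\Psi_s)_\sharp\mu_t-\mu_t)/s$. Then
\[
-2\pair{\sigma_s}V\le2\g_{\mu_t}(\sigma_s,\dot\mu_t)\le g_t+\g_{\mu_t}(\sigma_s,\sigma_s).
\]
The kernel $k_{\mu_t}$ is smooth, so $\HH_{\mu_t}$ embeds continuously in $\mathcal C^2(\X)$. By Taylor's formula, $\sigma_s\to\Div(\mu_t\nabla\phi)$ strongly in $\HH^*_{\mu_t}$. With Lemma~\ref{lem:tensor}(b) we obtain $(1-2\eta)\|\nabla\phi\|^2_{L^2(\mu_t)}\le g_t+C_d\eps L^2$, and therefore
\[
\|\nabla\phi\|^2_{L^2(\mu_t)}\le(1+4\eta)g_t+C_d\eps L^2 .
\]
The measures $\tilde\mu_t$ have bounded second moments, so after a cut-off we may test the equation of Lemma~\ref{lem:velocity} with $\phi$. This gives
\[
\int_0^T\|w_t+\nabla\phi\|^2_{L^2(\tilde\mu_t)}\dd t\le\int_0^Tg_t\dd t+2\pair{\mu_T-\mu_0}{\phi*\gamma}+\int_0^T\pair{\mu_t}{|\nabla\phi|^2*\gamma}\dd t\le\mathcal I,
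\]
where the last step uses \eqref{eq:dissipation} and the previous bound.

By Theorem~\ref{thm:AGS}(c), $\tilde\mu_t$ is the law of a random curve $X_t$ with $\dot X_t=w_t(X_t)$. The semiconvexity of $\phi$ and Gr\"onwall's lemma give
\[
|X_t-\Phi_t(X_0)|\le e^{KT}\int_0^T|w_s+\nabla\phi|(X_s)\dd s .
\]
So $W_2(\tilde\mu_t,(\Phi_t)_\sharp\tilde\mu_0)\le e^{KT}\sqrt{T\mathcal I}$. Since $\Phi_t$ is $e^{KT}$-Lipschitz, the claim follows from \eqref{eq:tilde}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:flow}}]
We may assume $\lambda\le0$. Let $\partial V$ be the subdifferential of $V|_\X$ extended by $+\infty$. The measure $\rho_t$ is the image of $\bar\mu_0$ under the flow of $\dot x_t\in-\partial V(x_t)$ \cite[Theorem 11.2.3]{AGS}.

In the smooth case we apply Proposition~\ref{prop:comparison} with $\phi=V$, $\Psi_s=\Phi_s$ and $\eta=0$. Both $V$ and $|\nabla V|^2$ have bounded Hessians, so $\mathcal I=O(\eps)$ by \eqref{eq:taylor}.

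In the general case take $h>0$ with $|\lambda|h\le1/4$. Let $\phi(x)\coloneqq\min_{y\in\X}\{V(y)+|x-y|^2/(2h)\}$ be the Moreau envelope, with minimizer $J(x)$. Its gradient $\nabla\phi=(\id-J)/h$ is Lipschitz and satisfies $\nabla\phi(x)\in\partial V(J(x))$. The function $\phi+|\lambda||\cdot|^2$ is convex, and $\phi\to V$ uniformly on $\X$ as $h\to0$.

For $s\le h$, the map $\Psi_s\coloneqq\id+\frac sh(J-\id)$ sends $\X$ into itself. The subgradient inequality gives $V-V\circ J\ge(\frac1h-\frac{|\lambda|}2)|\id-J|^2$ on $\X$, so that
\[
V\circ\Psi_s-V\le\frac sh\Big(V\circ J-V+\frac{|\lambda|}2|\id-J|^2\Big)\le-s(1-|\lambda|h)|\nabla\phi|^2 .
\]
Proposition~\ref{prop:comparison} thus applies with $K=2|\lambda|$ and $\eta=|\lambda|h$. The quantity $\mathcal I$ does not depend on $\bar\mu_0$, and it tends to $4|\lambda|h\osc V+4\|\phi-V\|_{\mathcal C(\X)}$ as $\eps\to0$.

It remains to compare $y_t\coloneqq\Phi_t(x_0)$ with $x_t$, for $x_0\in\X$. Since $-\dot y_t\in\partial V(y_t+h\dot y_t)$, we have $(\dot y_t-\dot x_t)\cdot(y_t+h\dot y_t-x_t)\le|\lambda||y_t+h\dot y_t-x_t|^2$. By Young's inequality,
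\[
\frac{\mathrm d}{\mathrm dt}|y_t-x_t|^2\le4|\lambda||y_t-x_t|^2+h|\dot x_t|^2 .
\]
As $\int_0^T|\dot x_t|^2\dd t\le\osc V$, it follows that $W_2^2((\Phi_t)_\sharp\bar\mu_0,\rho_t)\le he^{4|\lambda|T}\osc V$. We let $\eps\to0$ and then $h\to0$.
\end{proof}

\section{Conclusion and outlook}

Once the entropic cost is debiased, the regularization and the time step can be chosen independently: the scheme has the same limit as \eqref{eq:JKO} on the whole class of geodesically semiconvex energies. For regular solutions, the effects specific to the Sinkhorn geometry move the solution by $O(\sqrt\eps)$ on bounded time intervals. The following questions are not settled here.

\emph{Rates.} Theorem~\ref{thm:main} gives no rate for non-regular solutions. In the other direction, the example behind Theorem~\ref{thm:rate}(b) is concentrated at scale $\sqrt\eps$. For smooth positive densities, the expansion of $S_\eps$ in \cite{CT,CRLVP} suggests the smaller error $O(\tau+\eps^2)$, which we have not proved.

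\emph{Other base spaces.} The constants in Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper} do not depend on the domain, but Section~\ref{sec:proof} uses its boundedness. An extension to $\R^d$ or to manifolds would need further arguments.

\emph{Space discretization.} Our competitors move mass off any fixed grid. It would be useful to know which mesh sizes, relative to $\sqrt\eps$, preserve the convergence uniformly in $\tau$.

\appendix

\section{Background on entropy inequalities}\label{app:entropy}

Let $P,Q$ be probability measures on a Polish space and $\mathsf H\coloneqq\KL(Q|P)$. The Gibbs inequality states that, for bounded measurable $A$,
\begin{equation}\label{eq:gibbs}
\int A\dd Q+\eps\,\mathsf H\ge-\eps\log\int e^{-A/\eps}\dd P .
\end{equation}
The weighted Pinsker inequalities of Bolley and Villani \cite[Theorem 2.1]{BV} state that, for measurable $\varphi\ge0$,
\begin{align}
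\int\varphi\dd|Q-P|&\le\Big(\frac32+\log\int e^{2\varphi}\dd P\Big)\Big(\sqrt{\mathsf H}+\frac{\mathsf H}2\Big),\label{eq:pinsker1}\\
\int\varphi\dd|Q-P|&\le\sqrt2\Big(1+\log\int e^{\varphi^2}\dd P\Big)^{1/2}\sqrt{\mathsf H}.\label{eq:pinsker2}
\end{align}
For $\gamma=\mathcal N(0,\frac\eps2\id)$ and any probability measure $Q$ on $\R^d$, Talagrand's inequality \cite{Talagrand} reads
\begin{equation}\label{eq:talagrand}
W_2^2(Q,\gamma)\le\eps\,\KL(Q|\gamma).
\end{equation}

\section{Absolutely continuous curves in the Wasserstein space}\label{app:curves}

\begin{theorem}[{\cite[Theorems 8.2.1, 8.3.1, 8.4.7 and Proposition 8.4.5]{AGS}}]\label{thm:AGS}
Let $(\rho_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\R^d$ with finite second moments. Assume that $\partial_t\rho+\Div(\rho w)=0$ in the sense of distributions, with $\int_0^T\|w_t\|_{L^2(\rho_t)}^2\dd t<\infty$.
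\begin{enumerate}
\item The curve is absolutely continuous for $W_2$, and $|\rho'|(t)\le\|w_t\|_{L^2(\rho_t)}$ for a.e.\ $t$.
\item Suppose that equality holds in (a) for a.e.\ $t$, and let $\sigma$ have a finite second moment. Then, for a.e.\ $t$ and every optimal plan $\Gamma$ from $\rho_t$ to $\sigma$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}W_2^2(\rho_t,\sigma)=\int w_t(x)\cdot(x-y)\dd\Gamma(x,y).
\]
\item There is a random absolutely continuous curve $(X_t)_t$ such that $X_t$ has law $\rho_t$ for every $t$ and, almost surely, $\dot X_t=w_t(X_t)$ for a.e.\ $t$.
\end{enumerate}
\end{theorem}

\end{document}
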